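\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfu}{\mathfrak{u}}

\begin{document}

\title{Nash blow-ups of cominuscule Schubert varieties: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Richmond, Slofstra, and Woo that identifies the Nash blow-up of a cominuscule Schubert variety with an explicit Schubert variety. The only calculation is a comparison of the signs of roots. The same proof applies to horizontal Schubert varieties in any flag variety. We also shorten the proof that Peterson translation reaches every torus-fixed point of the Nash blow-up.
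\end{abstract}

\maketitle

\section{Introduction}

The Nash blow-up modifies a variety by replacing each singular point with the set of limits of tangent spaces at nearby smooth points. In \cite[Theorem 2.1]{RSW}, Richmond, Slofstra, and Woo compute it for a Schubert variety $X_w^P$ in a cominuscule flag variety $G/P$. The answer is the Schubert variety $X_w^Q\subseteq G/Q$, where the simple roots of $Q$ are those simple roots of $P$ which remain simple after applying $w$.

The purpose of this paper is to give a simpler proof of that theorem. The only earlier proof we know is the original one. It first compares the Nash blow-up with a fiber bundle built from an orbit of the Levi subgroup. It then finds $Q$ by passing from root subgroups to Lie brackets to sums of roots, with a separate argument for each of the two inclusions. We instead take the stabilizer in $G$ of one tangent space and test it against \emph{reflections}. A reflection just permutes weights, so both inclusions come from a single chain of equivalences, which ends in the fact that a reflection is simple exactly when it has length one. The isomorphism is then the orbit map.

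One step is retained from \cite{RSW} and is proved again below: the tangent space in question is stable under a Borel subgroup. This fact goes back to Kostant \cite{Ko61}, and Singh proves the dual statement in \cite[Lemma 2.1]{Si18}. The parabolic stabilizer of the tangent space, and its orbit under $G$, also appear in the work of Robles and The on rigidity \cite{RT12}. In \cite[Section 2]{Pa06}, Panyushev describes the normalizer of an ad-nilpotent ideal by a similar condition, that an element of the affine Weyl group send a simple root to a simple root. His argument uses $\mathfrak{sl}_2$-modules and the sum of the roots in an inversion set. We use none of these results; our proof needs only textbook facts, which we list.

The paper is organized as follows. In Section \ref{S:Nash}, we fix notation, prove the theorem, and extend it to horizontal Schubert varieties. In Section \ref{S:Peterson}, which is not needed for the main theorem, we treat Peterson translates.

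\section{Nash blow-ups as orbit closures}\label{S:Nash}

Let $X$ be an irreducible closed subvariety of dimension $d$ in a smooth complex projective variety $Y$. Let $\cG\to Y$ be the Grassmann bundle whose points are the $d$-dimensional subspaces of the tangent spaces of $Y$. The {\bf Nash blow-up} $\widehat X\to X$ is the closure in $\cG$ of $\{T_xX\mid x\in X^\circ\}$, where $X^\circ$ is any smooth dense open subset of $X$.

\subsection{Tangent spaces of Schubert cells}

Fix a connected semisimple complex group $G$, a parabolic subgroup $P$, a Borel subgroup $B\subseteq P$, and a maximal torus $T\subseteq B$. Write $P=LU$, where $U$ is the unipotent radical and $L\supseteq T$ is the Levi factor, so that $B=(B\cap L)U$. The Lie algebras of $G,P,B,U$ are $\mfg,\mfp,\mfb,\mfu$. We write $R$, $R^\pm$, and $\Delta$ for the roots, the positive and negative roots, and the simple roots of $G$, and add a subscript $L$ for those of $L$. The Weyl groups of $G$ and $L$ are $W$ and $W_P$, the reflection in a root $\gamma$ is $s_\gamma$, and $\ell$ is the length function. The minimal length representatives of $W/W_P$ form the set
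$$W^P=\{w\in W\mid w(R_L^+)\subseteq R^+\}.$$
We use the following standard facts.
\begin{enumerate}
\item[(a)] The length of $x\in W$ is the number of positive roots that $x$ makes negative. In particular, for $\beta\in\Delta$, the reflection $s_\beta$ permutes $R^-\setminus\{-\beta\}$ \cite[Sections 1.4--1.7]{Hu90}.
\item[(b)] A subgroup $H$ of $G$ containing $B$ equals the parabolic subgroup $BW_JB$, where $J=\{\beta\in\Delta\mid s_\beta\in H\}$ and $W_J=\langle s_\beta\mid\beta\in J\rangle$ \cite[Section 29.3]{Hu75}.
\item[(c)] If $H$ is the stabilizer of a point $\xi$ in a complex $G$-variety, then $gH\mapsto g\cdot\xi$ is an isomorphism from $G/H$ onto the orbit of $\xi$ \cite[Proposition 6.7]{Bo91}.
\end{enumerate}

Let $w\in W^P$. The Schubert variety $X_w^P$ is the closure of the cell $BwP/P$. From now on $Y=G/P$ and $d=\dim X_w^P=\ell(w)$, so $G$ acts on $\cG$. Following \cite{RSW}, set
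$$T_w:=T_{eP}(w^{-1}BwP/P)\subseteq\mfg/\mfp,$$
and regard $T_w$ as a point of $\cG$ over $eP$. The tangent space of the cell $BwP/P$ at $bwP$ is $bw\cdot T_w$, so
\begin{equation}\label{E:orbit}
\widehat{X_w^P}=\overline{Bw\cdot T_w}.
\end{equation}
The space $T_w$ is the image of $\operatorname{Ad}(w^{-1})\mfb$ in $\mfg/\mfp$. The weights of $\mfg/\mfp$ are the roots in $R^-\setminus R_L^-$, and $w$ keeps $R_L^-$ negative. Hence the set of weights of $T_w$ is
$$E=\{\alpha\in R^-\mid w(\alpha)\in R^+\}.$$
Since the weight spaces of $\mfg/\mfp$ are lines, an element of $W_P$ fixes $T_w$ if and only if it preserves $E$.

\subsection{The cominuscule case}

The parabolic $P$ is {\bf cominuscule} if $\Delta\setminus\Delta_L$ consists of one root, whose coefficient in the highest root is $1$. Grading by the coefficient of this simple root gives $\mfg=\mfg(-1)\oplus\mfg(0)\oplus\mfg(1)$, with $\mfu=\mfg(1)$ and $\mfp=\mfg(0)\oplus\mfg(1)$. Thus $[\mfu,\mfg]\subseteq\mfp$, so $U=\exp\mfu$ acts trivially on $\mfg/\mfp$.

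\begin{theorem}[Richmond--Slofstra--Woo]\label{T:main}
Let $P$ be cominuscule and $w\in W^P$. Set
$$\Delta_w=\{\beta\in\Delta_L\mid w(\beta)\in\Delta\}\qquad\text{and}\qquad Q=BW_{\Delta_w}B.$$
Then $gQ\mapsto g\cdot T_w$ is an isomorphism from $X_w^Q$ onto the Nash blow-up of $X_w^P$, and it commutes with the projections to $G/P$. Translating by $w^{-1}$, the Nash blow-up of $\overline{w^{-1}BwP}/P$ is isomorphic to $\overline{w^{-1}BwQ}/Q$.
\end{theorem}

\begin{proof}
Let $H\subseteq P$ be the stabilizer in $G$ of the point $T_w$. It contains $U$, as we just saw. It contains $B\cap L$, since this group fixes $eP$ and lies in $w^{-1}Bw$. Hence $B\subseteq H$.

Let $\beta\in\Delta_L$, and let $\gamma$ be the positive root $w(\beta)$. The set $R^-\setminus\{-\beta\}$ contains $E$ and is permuted by $s_\beta$. Therefore
\begin{align*}
s_\beta\in H
&\iff w(\alpha)\text{ and }ws_\beta(\alpha)\text{ have the same sign for all }\alpha\in R^-\setminus\{-\beta\}\\
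&\iff \delta\text{ and }s_\gamma(\delta)\text{ have the same sign for all }\delta\in R\setminus\{\pm\gamma\}\\
&\iff \ell(s_\gamma)=1\\
&\iff \gamma\in\Delta.
\end{align*}
For the second line, put $\delta=\pm w(\alpha)$ and use $ws_\beta=s_\gamma w$. The third line is (a).

Thus $H=Q$ by (b). By (c), the map $gQ\mapsto g\cdot T_w$ embeds $G/Q$ in $\cG$ over $G/P$, and the image is closed because $G/Q$ is projective. This embedding carries $X_w^Q=\overline{BwQ/Q}$ onto $\overline{Bw\cdot T_w}$, which is the Nash blow-up by Equation \eqref{E:orbit}.
\end{proof}

We remark that the orbit map also avoids a step that needs repair in the 2018 version of \cite{RSW}. There the Nash blow-up and the Schubert variety in $G/Q$ are each equated with $\overline{w^{-1}BwP}\times_P P/Q$. This bundle has dimension $d+\dim P/Q$, so it is larger than both unless $Q=P$.

The cominuscule hypothesis was used only to show that $U$ fixes $T_w$. For an arbitrary parabolic $P\supseteq B$, grade $\mfg$ by the sum of the coefficients of the roots in $\Delta\setminus\Delta_L$. The variety $X_w^P$ is {\bf horizontal} if $T_w$ lies in the image of $\mfg(-1)$. In \cite{Ro14}, Robles studies these varieties as variations of Hodge structure.

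\begin{corollary}\label{C:horizontal}
The conclusion of Theorem \ref{T:main} holds for any parabolic $P\supseteq B$ and any $w\in W^P$ such that $X_w^P$ is horizontal.
\end{corollary}

\begin{proof}
Since $[\mfu,\mfg(-1)]\subseteq\mfp$, the group $U$ fixes $T_w$, and the proof above applies.
\end{proof}

\begin{example}
In type $D_4$, let $\alpha_2$ be the central node and take $\Delta_L=\{\alpha_1,\alpha_3,\alpha_4\}$, so that $P$ is not cominuscule. For $w=s_{\alpha_1}s_{\alpha_3}s_{\alpha_4}s_{\alpha_2}$ we have
$$E=\{-\alpha_2,\ -\alpha_1-\alpha_2,\ -\alpha_2-\alpha_3,\ -\alpha_2-\alpha_4\},$$
so $X_w^P$ is horizontal. The root $w(\alpha_1)=\alpha_2+\alpha_3+\alpha_4$ is not simple, and by symmetry $\Delta_w=\emptyset$. The Nash blow-up is therefore $X_w^B$.
\end{example}

\section{Peterson translates}\label{S:Peterson}

We keep the hypotheses of Theorem \ref{T:main}. Let $M\in\cG$ be a $T$-fixed point over $vP$, where $v\in W$, and let $\gamma$ be a positive root with $v^{-1}(\gamma)\in R^-\setminus R_L^-$. Let $u_\gamma:\C\to B$ parameterize the root subgroup of $\gamma$. The {\bf Peterson translate} of $M$ along $\gamma$, studied by Carrell and Kuttler in \cite{CK03}, is
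$$\tau_\gamma(M):=\lim_{t\to\infty}u_\gamma(t)\cdot M.$$
An {\bf eventual Peterson translate} is a point obtained from $w\cdot T_w$ by a finite, possibly empty, sequence of these operations.

For $v$ and $\gamma$ as above, the curve $u_\gamma(t)vQ$ in $G/Q$ tends to $s_\gamma vQ$, by the usual calculation in $SL_2$. Applying the map $gQ\mapsto g\cdot T_w$ gives
\begin{equation}\label{E:translate}
\tau_\gamma(v\cdot T_w)=s_\gamma v\cdot T_w.
\end{equation}
In \cite{RSW}, the point $v\cdot T_w$ is recorded by the minimal representative of $vW_P$ and the weight set $v(E)$. In those terms, Equation \eqref{E:translate} is the combinatorial translation rule used there for cominuscule $P$, and the next result is \cite[Theorem 3.1]{RSW}. We write $\leq$ for Bruhat order.

\begin{theorem}[Richmond--Slofstra--Woo]\label{T:Peterson}
The eventual Peterson translates are exactly the $T$-fixed points of the Nash blow-up of $X_w^P$. These are the distinct points $z\cdot T_w$ with $z\in W^Q$ and $z\leq w$.
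\end{theorem}

The proof in \cite{RSW} builds chains in Bruhat order using length two intervals and pattern maps. Such chains are also provided by Knutson, Lam, and Speyer in \cite[Proposition 2.5]{KLS14}. We need only the subword property: the elements below $x\in W$ are the products of the subwords, reduced or not, of any fixed reduced word for $x$ \cite[Theorem 5.10]{Hu90}. Our choice of subword is borrowed from the proof of \cite[Lemma 2.2.1]{BB05}.

\begin{proof}
The $T$-fixed points of $X_w^Q$ are the points $zQ$ with $z\in W^Q$ and $z\leq w$, so the second statement follows from Theorem \ref{T:main}. Eventual translates are $T$-fixed by Equation \eqref{E:translate}, and they lie in the Nash blow-up because it is closed and $B$-stable.

Conversely, we show by downward induction on length that $z\cdot T_w$ is an eventual translate for every $z\leq w$ in $W$. This is clear for $z=w$, so let $z<w$, and fix a reduced word $w=s_{\beta_1}\cdots s_{\beta_d}$. Among the subwords with product $z$, choose one whose last omitted position $i$ is as small as possible. Then $z=z'x$, where
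$$z'\leq s_{\beta_1}\cdots s_{\beta_{i-1}}\qquad\text{and}\qquad x=s_{\beta_{i+1}}\cdots s_{\beta_d}.$$
If $z's_{\beta_i}<z'$, then $z's_{\beta_i}$ would be the product of a subword of $s_{\beta_1}\cdots s_{\beta_{i-1}}$, and $z=(z's_{\beta_i})s_{\beta_i}x$ would contradict the choice of $i$. Hence $\gamma:=z'(\beta_i)$ is positive.

Set $y:=z's_{\beta_i}x=s_\gamma z$, so that $y\leq w$. Since the word for $w$ is reduced, $\alpha:=x^{-1}(\beta_i)$ is positive and $w(\alpha)$ is negative. As $w\in W^P$, this forces $\alpha\notin R_L$. Thus $y^{-1}(\gamma)=-\alpha$ lies in $R^-\setminus R_L^-$. It follows that $\ell(y)>\ell(z)$ and, by Equation \eqref{E:translate}, that $z\cdot T_w=\tau_\gamma(y\cdot T_w)$. This completes the induction.
\end{proof}

\end{document}
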